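\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mf}{\mathfrak M}\newcommand{\Lf}{\mathfrak L}
\newcommand{\Of}{\mathfrak O}\newcommand{\Pf}{\mathfrak P}
\newcommand{\Yf}{\mathfrak Y}\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}\newcommand{\OO}{\mathcal O}
\newcommand{\Aff}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Rp}{\mathbb R_{\geq0}}\newcommand{\br}{{\bm r}}
\newcommand{\Ms}{\mathsf M}\newcommand{\Ns}{\mathsf N}
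\newcommand{\Punct}{\mathsf{Punct}}\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\PunctOrb}{\mathsf{PunctOrb}}
\newcommand{\vir}{\mathsf{vir}}\newcommand{\rf}{\mathsf{ref}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Negative tangency by a dimension count]{Negative tangency and root stacks:\\ a dimension count and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistella, Nabijou and Ranganathan compare the genus zero refined punctured theory of a normal crossings pair with the orbifold theory of its root stack, by means of four pushforward identities. We give a short proof, based on an elementary bound for sections of line bundles on a tree of orbifold lines. It uses no logarithmic structure on the orbifold moduli space, no smoothing theorem, and no earlier comparison for positive tangencies. Three of the identities hold for every pair. The fourth holds for every pair which is itself slope-sensitive, and for every slope-sensitive blowup of a pair without triple intersections. It was asserted for all slope-sensitive blowups. We show that it fails for a blowup of $\PP^1\times\PP^2$ at two points.
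\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Outline}
Let $X$ be a smooth projective variety and $D=D_1+\cdots+D_k$ a simple normal crossings divisor. Consider maps
\[(C|p_1+\cdots+p_n)\to(X|D)\]
from rational curves, where $p_i$ is to meet $D_j$ to a prescribed order $c_{ij}\in\ZZ$. Two theories make sense of this when some $c_{ij}$ are negative.
\begin{itemize}
\item \textbf{Punctures.} Abramovich--Chen--Gross--Siebert construct a space of punctured logarithmic maps \cite{ACGS}. Battistella--Nabijou--Ranganathan equip it with a refined virtual class \cite{BNR}.
\item \textbf{Roots.} Following Cadman \cite{Cad} and Fan--Wu--You \cite{FWY}, one extracts an $r_j$th root of each $D_j$ and counts twisted maps with ages $c_{ij}/r_j$ modulo $1$.
\end{itemize}
The main theorem of \cite{BNR} compares the two. This paper does two things.
\begin{enumerate}
\item \textbf{A short proof.} We prove the comparison from the definitions and standard intersection theory.
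\item \textbf{A correction.} We do not prove \cite[Theorem~B]{BNR} in the generality in which it is printed, because one of its four identities is false in that generality. We give a counterexample.
\end{enumerate}

\subsection{The key estimate: sections on a tree}
Each moduli space in the comparison comes from an \emph{ambient space}, which lies over the stack of curves and carries a class of dimension $n-3$. One cuts this class by a divisor for each negative contact, and pulls the result back to the stable maps to $X$. Over smooth curves the ambient spaces all look the same. Their classes therefore agree once the part over singular curves has dimension less than $n-3$.

On the orbifold side, the ambient space parametrises sections of $k$ line bundles $\Nc_j$ on a twisted curve. For a singular curve the required bound reads
\[\sum_{j=1}^k\bigl(h^0(\Nc_j)-1\bigr)<\#\{\text{nodes}\}.\]
Choose a root for the dual tree. Every section of $\Nc_j$ which is not accounted for by the root can be charged to an edge whose $j$th slope is negative. Slope-sensitivity of the pair ensures that no edge is charged twice. This is Proposition~\ref{estimate}.

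\subsection{Main results}
Fix genus zero numerical data $\Lambda$, and let $n_j$ be the number of $i$ with $c_{ij}<0$. The rooting parameters $\br=(r_1,\dots,r_k)$ are large in the explicit sense of Section~\ref{slopes}. They need not be coprime or divisible.

\begin{mainthm}\label{A}
For $D$ smooth there are proper morphisms
\[\Punct_\Lambda(X|D)\xleftarrow{\ \alpha\ }\PunctOrb_\Lambda(X_r|D_r)\xrightarrow{\ \omega\ }\Orb_\Lambda(X_r)\]
which push the refined class forward to $r^{-n_1}[\Punct_\Lambda(X|D)]^\rf$ and to $[\Orb_\Lambda(X_r)]^\vir$ respectively. On coarse spaces $\alpha$ is a bijective closed embedding. The map $\omega$ is finite, and is a base change of a normalisation.
\end{mainthm}

Call $(X|D)$ \textbf{self-sensitive} for $\Lambda$ if no stable map satisfying the tangency conditions has an edge whose slope has two positive entries (Definition~\ref{self}). This holds whenever the identity is a $\Lambda$-sensitive blowup.

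\begin{mainthm}\label{B}
For every pair $(X|D)$ there are proper morphisms
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=tiny]
\Punct_\Lambda(X|D)\ar[rd,"\theta"']&&\Ns\PunctOrb_\Lambda(X_\br|D_\br)\ar[ld,"\alpha"]\ar[rd,"\omega"']&&\Orb_\Lambda(X_\br)\ar[ld,"\eta"]\\
&\Ns\Punct_\Lambda(X|D)&&\Ns\Orb_\Lambda(X_\br)
\end{tikzcd}
\end{equation}
such that
\begin{align}
\alpha_*[\Ns\PunctOrb_\Lambda(X_\br|D_\br)]^\rf&=\textstyle\prod_jr_j^{-n_j}\,[\Ns\Punct_\Lambda(X|D)]^\rf,\label{ida}\\
\omega_*[\Ns\PunctOrb_\Lambda(X_\br|D_\br)]^\rf&=[\Ns\Orb_\Lambda(X_\br)]^\vir,\label{idw}\\
\eta_*[\Orb_\Lambda(X_\br)]^\vir&=[\Ns\Orb_\Lambda(X_\br)]^\vir.\label{ide}
\end{align}
If $(X|D)$ is self-sensitive for $\Lambda$, then also
\begin{equation}\label{idt}
\theta_*[\Punct_\Lambda(X|D)]^\rf=[\Ns\Punct_\Lambda(X|D)]^\rf.
\end{equation}
\end{mainthm}

This is the form in which the main theorem is proved in \cite[Theorem~5.1]{BNR}, with sensitivity read as a condition on the pair itself. In \cite[Theorem~B]{BNR} the four identities are asserted for every $\Lambda$-sensitive blowup and every lift $\Lambda'$ of the numerical data. Three of them follow at once from Theorem~\ref{B}. For the fourth we have the following.

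\begin{mainthm}\label{C}
Let $(X'|D')\to(X|D)$ be a $\Lambda$-sensitive blowup and $\Lambda'$ a lift of $\Lambda$.
\begin{enumerate}
\item If no three components of $D$ meet, then $(X'|D')$ is self-sensitive for $\Lambda'$, so all four identities hold for it. This covers all surfaces.
\item In general \eqref{idt} fails for $(X'|D')$, and its refined and orbifold invariants differ. This happens for $X=\PP^1\times\PP^2$, with two markings and no punctures.
\end{enumerate}
\end{mainthm}

\subsection{Subtleties of the statement}
The example in Theorem~\ref{C}(2) has non-negative tangencies. It therefore also conflicts with the cycle-level statement in the introduction of \cite{BNR2}, for sensitivity as recalled in \cite[Section~2.3]{BNR}. It does not bear on invariants whose insertions are all pulled back from the stable maps to $X$.

There are two smaller points. We fix two conventions in the definition of a sensitive blowup, and Remark~\ref{conventions} shows that \eqref{idt} needs both. Also, \cite[Theorem~A]{BNR} adds that $\omega$ is an isomorphism and that $\alpha$ is one on coarse spaces. Remark~\ref{notiso} shows that these assertions must be weakened, as they are in Theorem~\ref{A}.

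\subsection{Proof highlights and earlier work}
The proof in \cite{BNR} builds a logarithmic structure on the orbifold moduli space. It also imports the density lemma of \cite[Section~4.2]{ACW}, the tropical smoothing theorem of \cite{BNR2}, and the product formula of \cite{AJT}. We use none of these. Several ideas are nevertheless borrowed.
\begin{itemize}
\item \textbf{Universal targets.} Comparing theories over $[\Aff^1/\Gm]$, and examining sections one component at a time, are due to Abramovich--Cadman--Wise \cite{ACW}. Crumplin computes dimensions of strata of the orbifold space for smooth pairs \cite{Cr}.
\item \textbf{Negative inside positive.} Lemma~\ref{zero} is a form of the positivisation in \cite[Section~4.3]{BNR}. The closest argument to our Section~\ref{smooth} is Wang's genus one comparison for smooth pairs \cite{Wa}. He also cuts by evaluation sections and uses a finite birational map, relying on \cite{BNR,Cr}.
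\item \textbf{Naive spaces.} These and slope-sensitivity are taken from \cite{BNR2}. Our treatment of $\eta$ follows the usual proof of product formulas.
\end{itemize}
The new ingredients are the estimate, which treats all $k$ at once and replaces every smoothing argument, and the counterexample.

\subsection{Prospects}
We do not know whether a pair with triple intersections always has \emph{some} blowup satisfying \eqref{idt}.

\subsection*{Conventions and notation}
The ground field is algebraically closed of characteristic zero. We use fine saturated logarithmic structures and rational Chow groups. A map to $\Ac=[\Aff^1/\Gm]$ is a line bundle with a section, which we call a \emph{generalised divisor}. We use the following facts for finite type stacks with affine stabilisers.
\begin{itemize}
\item[(I1)] Proper morphisms of Deligne--Mumford type have pushforwards. Virtual pullbacks commute with these, with flat pullbacks and with one another, and they compose along compatible triples of obstruction theories. See \cite[Section~4]{Ma}, \cite[Appendix~B]{BS} and \cite[Proposition~2.19]{Biv}.
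\item[(I2)] Two classes of dimension $d$ which agree outside a closed substack of dimension less than $d$ are equal. This is excision \cite{Kr}.
\item[(I3)] Given $c$ generalised divisors, the Gysin map $\iota^!$ of $\iota\colon B\Gm^c\to\Ac^c$ takes values on their common zero locus. Replacing one of them by its $r$th power multiplies $\iota^!$ by $r$ \cite[Section~2.3]{Fu}.
\item[(I4)] If a moduli space has dimension equal to its virtual dimension, its virtual class is its fundamental cycle. We use this only in examples.
\end{itemize}

\section{Refined punctured theory}

This section and the next set up the spaces and classes in \eqref{diagram}. The definitions are those of \cite{BNR}, including its description of the spaces of \cite{ACGS} by cone stacks.

\subsection{Numerical data and slopes}\label{slopes}
The data $\Lambda$ consist of a curve class $\beta$ and vectors $c_i=(c_{ij})_j\in\ZZ^k$ with $\sum_ic_{ij}=D_j\cdot\beta$. Put $\Pi=\{(i,j):c_{ij}<0\}$. Let $\Ms(X)$ be the space of $n$-marked genus zero stable maps of class $\beta$. Let $\Mf(\Ac^k)$ parametrise $n$-marked genus zero prestable curves with generalised divisors $(L_j,u_j)$ of degrees $D_j\cdot\beta$. Pulling back the $D_j$ gives
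\[\mu\colon\Ms(X)\to\Mf(\Ac^k),\]
with perfect obstruction theory $(R\pi_*f^*T_X(-\log D))^\vee$.

Take a point of $\Mf(\Ac^k)$ with dual tree $\Gamma=(V,E)$. A \emph{flag} $h$ at $v\in V$ is a leg at $v$ or an oriented edge leaving $v$. It determines a special point $q_h\in C_v$. Give the $i$th leg the slope $c_i$. There are unique edge slopes $m_{\vec e}\in\ZZ^k$, changing sign with the orientation, such that
\begin{equation}\label{balance}
\deg L_j|_{C_v}=\sum_{h\text{ at }v}m_h^j .
\end{equation}
Indeed $m_{\vec e}$ is the degree vector of the subcurve behind $\vec e$, minus the $c_i$ on that subcurve. In particular it does not change when other nodes are smoothed.

We call $\br$ \textbf{large} if $r_j>|m_h^j|$ for every flag of every map in $\Ms(X)$. These are finitely many inequalities, and we assume them throughout.

Let $\Mf$ be the stack of $n$-marked genus zero prestable curves with edge slopes satisfying $|m^j_{\vec e}|<r_j$, and with no more nodes than occur in $\Ms(X)$. It is of finite type and \'etale over the stack $\Mf_{0,n}$ of prestable curves, so it is smooth of dimension $n-3$. We restrict all universal spaces to $\Mf$. The \emph{interior} of a stack over $\Mf$ is the part over the locus $\Mf^\circ$ of smooth curves. The rest is its \emph{boundary}.

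\subsection{Tropical maps}
The tropical maps from $\Gamma$ to $\Rp^k$ with the given slopes form a cone
\[\tau_\Gamma=\bigl\{(\ell_e,\phi_j(v))\in\Rp^E\times\Rp^{kV}:\ \phi(w)=\phi(v)+m_{\vec e}\,\ell_e\text{ for each }\vec e\colon v\to w\bigr\}.\]
The edge lengths and the position $\phi(o)$ of any one vertex $o$ are coordinates on its lattice. These cones glue to a cone stack. Let $\Lf\to\Mf$ be the base change of its Artin fan from the Artin fan of tropical curves to $\Mf_{0,n}$.

Concretely, let $S\to\Mf$ be a small smooth chart at a curve with graph $\Gamma$. Smoothing parameters for the nodes give a smooth map $S\to\Aff^E$. If $U$ is the affine toric variety of $\tau_\Gamma$, then
\begin{equation}\label{chart}
\Lf|_S=[Y/\Gm^k],\qquad Y=S\times_{\Aff^E}U.
\end{equation}
Thus $\Lf$ is normal of pure dimension $n-3$, with dense interior $\Mf^\circ\times\Ac^k$. Since $\tau_\Gamma$ is a linear slice of an orthant, $U$ is the normalised closure of a subtorus in $\Aff^E\times\Aff^{kV}$. Hence the monomials $\phi_j(v)$ define a \emph{finite} map
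\begin{equation}\label{finite}
Y\to S\times\Aff^{kV}.
\end{equation}

\subsection{The refined class}
An integral piecewise linear function $\psi$ on a logarithmic curve defines a line bundle $\OO(\psi)$, which has a canonical section if $\psi\geq0$. Its degree on $C_v$ is the sum of the outgoing slopes. We extend each $\phi_j$ by a constant along the legs. The pullback of $\OO(\phi_j)$ along a section through a smooth point of $C_v$ is then the generalised divisor of the monomial $\phi_j(v)$.

The \textbf{puncturing offsets} are the generalised divisors $p_i^*\OO(\phi_j)$ for $(i,j)\in\Pi$. Their zero locus in $\Lf$ is the space of punctured maps to $\Ac^k$. The underlying point of $\Mf(\Ac^k)$ has
\begin{equation}\label{underlog}
L_j=\OO(\phi_j)\bigl(\textstyle\sum_ic_{ij}p_i\bigr),
\end{equation}
and $u_j$ is the unique section which agrees with the canonical one away from the markings.

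\begin{definition}
An \textbf{ambient space} is a stack $\Yf$ over $\Mf$ equipped with a class $[\Yf]^\vir\in A_{n-3}(\Yf)$, generalised divisors indexed by $\Pi$ called \emph{offsets}, and a map from their zero locus $\Yf_0$ to $\Mf(\Ac^k)$. We put
\[\Yf(X)=\Yf_0\times_{\Mf(\Ac^k)}\Ms(X),\qquad[\Yf(X)]^\vir=\mu^!\iota^![\Yf]^\vir.\]
\end{definition}

Give $\Lf$ its fundamental class. Then $\Lf(X)=\Punct_\Lambda(X|D)$, and its class is the \textbf{refined virtual class}.

\begin{lemma}\label{transfer}
Let $g\colon\Yf\to\Yf'$ be a proper morphism of Deligne--Mumford type between ambient spaces, with $g_*[\Yf]^\vir=[\Yf']^\vir$. Suppose that the $(i,j)$th offset of $\Yf'$ pulls back to the $a_j$th power of that of $\Yf$, and that $\Yf_0\to\Yf_0'$ lies over $\Mf(\Ac^k)$. Then $\Yf(X)\to\Yf'(X)$ is proper, and
\[g_*[\Yf(X)]^\vir=\textstyle\prod_ja_j^{-n_j}\,[\Yf'(X)]^\vir.\]
\end{lemma}
\begin{proof}
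The stack $\Yf_0$ is closed in $g^{-1}(\Yf_0')$ and has the same support. By (I3), cutting $[\Yf]^\vir$ by the offsets of $\Yf'$ gives $\prod_ja_j^{n_j}\,\iota^![\Yf]^\vir$. Now commute $g_*$ with $\iota^!$ and $\mu^!$.
\end{proof}

\section{Statement of the comparison}

\subsection{Orbifold theory}
The stack $\Orb_\Lambda(\Ac^k_\br)$ parametrises twisted curves with generalised divisors $(\Lc_j,z_j)$ such that:
\begin{itemize}
\item their $r_j$th powers are pulled back from a point of $\Mf(\Ac^k)$;
\item the age of $\Lc_j$ at $p_i$ is $c_{ij}/r_j$ modulo $1$;
\item every isotropy group acts faithfully on $\bigoplus_j\Lc_j$.
\end{itemize}
The marking gerbes are not trivialised. Forgetting the $z_j$ gives a map to a smooth stack, and the obstruction theory $(R\pi_*\bigoplus_j\Lc_j)^\vee$ of this map defines the virtual class. The space $\Orb_\Lambda(X_\br)$ is the base change along $\mu$. Its usual virtual class is obtained by applying $\mu^!$; see \cite[Section~5.2]{ACW} and \cite[Section~2.1]{BNR}.

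\subsection{Chimera and naive spaces}
Let $s_e$ be the order of $(m^j_{\vec e}/r_j)_j$ in $(\mathbb Q/\ZZ)^k$. Replace the lattice of each $\tau_\Gamma$ by the sublattice on which all $\ell_e/s_e$ and $\phi_j(v)/r_j$ are integers. This defines a root stack
\[\alpha\colon\Lf_\br\to\Lf.\]
It is an ambient space, with its fundamental class, the offsets $p_i^*\OO(\phi_j/r_j)$, and the map to $\Mf(\Ac^k)$ inherited from $\Lf$. For $k=1$, the \textbf{chimera} $\PunctOrb_\Lambda(X_r|D_r)$ with its refined class is $\Lf_r(X)$.

Given a stack $\Yf_j$ with a class for each smooth pair $(X|D_j)$, put
\[\Ns\Yf=\Yf_1\times_{\Mf_{0,n}}\cdots\times_{\Mf_{0,n}}\Yf_k,\qquad[\Ns\Yf]^\vir=\Delta^!\textstyle\prod_j[\Yf_j]^\vir,\]
where $\Delta$ is the small diagonal of $\Mf_{0,n}$. The three \textbf{naive spaces} in \eqref{diagram} are obtained by applying this to the spaces of maps to $\Ac$ or $\Ac_r$, and pulling back along $\mu$. If the $\Yf_j$ are ambient spaces then so is $\Ns\Yf$. Since $\Delta^!$ commutes with $\iota^!$, we have identifications respecting the classes:
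\[\Ns\Punct_\Lambda(X|D)=\Ns\Lf(X),\qquad\Ns\PunctOrb_\Lambda(X_\br|D_\br)=\Ns\Lf_\br(X).\]

\subsection{Slope-sensitivity}\label{sens}
The following tangency condition is the signed form of Gathmann's \cite{Ga}.

\begin{definition}\label{self}
A map $f\colon C\to X$ is \textbf{admissible} if $f^*D_j|_{C_v}=\sum_{h\text{ at }v}m_h^jq_h$ whenever $f(C_v)\not\subseteq D_j$. The pair is \textbf{self-sensitive} for $\Lambda$ if no slope $m_{\vec e}$ of an admissible map in $\Ms(X)$ has two positive entries.
\end{definition}

For an admissible map, $m_h^j<0$ forces the component carrying $h$ into $D_j$.

Now let $J=\{j,j'\}$, and consider the stable maps admissible for $(X|D_j+D_{j'})$. If both $J$-entries of $-m_h$ are positive, the component carrying $h$ maps to a component of $D_j\cap D_{j'}$. The vector $-m_h$ then spans a ray in the corresponding cone of the tropicalisation $\Sigma(X|D_j+D_{j'})$. For each $J$, choose an iterated stellar subdivision containing all these rays. An iterated blowup of strata $\rho\colon(X'|D')\to(X|D)$ is \textbf{$\Lambda$-sensitive} if $\Sigma(X'|D')$ refines the pullbacks of all these subdivisions.

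This is \cite[Section~2.3]{BNR} with two conventions. All admissible maps are counted, whether or not they have a punctured lift. The legs of punctures with two negative entries are counted along with the edges.

Let $\mathsf p\colon\ZZ^{k'}\to\ZZ^k$ be the linear map given by the multiplicities of the $D'_a$ in the $\rho^*D_j$. A \textbf{lift} of $\Lambda$ is numerical data $\Lambda'$ with $\rho_*\beta'=\beta$ and $\mathsf p(c_i')=c_i$.

\subsection{Main theorem}
\begin{theorem}[Theorem~\ref{B}]\label{main}
The diagram \eqref{diagram} exists over $\Ms(X)$ and its arrows are proper. The identities \eqref{ida}--\eqref{ide} always hold, and \eqref{idt} holds if $(X|D)$ is self-sensitive for $\Lambda$.
\end{theorem}

On each of the five spaces, $p_i$ maps into every $D_j$ with $c_{ij}\neq0$. So for a self-sensitive pair, the refined invariants with cotangent classes and insertions from these strata are $\prod_jr_j^{n_j}$ times the orbifold invariants.

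\section{Twisted maps}

\subsection{The ambient orbifold space}
Let $\Mf_\br\to\Mf$ parametrise twisted curves $\Cc$ with isotropy of order $s_e$ at each node $e$ and with untwisted markings. By \cite{Ol} it is obtained locally by extracting an $s_e$th root of each smoothing parameter, and prescribing isotropy at the markings would give the same stack. So it is smooth, and it is proper, flat and quasi-finite over $\Mf$.

Let $\Pf\to\Mf_\br$ parametrise line bundles $\Nc_1,\dots,\Nc_k$ on $\Cc$ with
\begin{equation}\label{degrees}
\deg\Nc_j|_{\Cc_v}=\sum_{\vec e\text{ leaving }v}m^j_{\vec e}/r_j.
\end{equation}
Such bundles exist locally on $\Mf_\br$. Indeed $(\phi_j-\phi_j(o))/r_j$ depends only on the twisted edge lengths $\ell_e/s_e$, and is integral in them, so we may take
\begin{equation}\label{N0}
\Nc_j^0=\OO\bigl((\phi_j-\phi_j(o))/r_j\bigr).
\end{equation}
They are also locally unique. The degree of a line bundle on the subcurve behind a node is congruent modulo $1$ to its age at that node. So a bundle of multidegree zero descends to the coarse curve, and is therefore pulled back from the base. Hence $\Pf\to\Mf_\br$ is a $\Gm^k$-gerbe.

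Let $\Of\to\Pf$ be the affine morphism parametrising sections $x_j$ of the $\Nc_j$. Its obstruction theory $(R\pi_*\bigoplus_j\Nc_j)^\vee$ defines a class $[\Of]^\vir$. On a smooth curve the $\Nc_j$ are trivial. Thus $[\Of]^\vir$ has dimension $n-3$, and it restricts to the fundamental class of the interior $\Mf^\circ\times\Ac^k$.

\subsection{Counting sections}
\begin{lemma}\label{component}
If some edge leaving $v$ has $m^j_{\vec e}<0$, then $H^0(\Cc_v,\Nc_j)=0$. Otherwise this space is spanned by one section, with divisor $\sum_{\vec e}(m^j_{\vec e}/r_j)q_{\vec e}$.
\end{lemma}
\begin{proof}
By \eqref{N0}, $\Nc_j|_{\Cc_v}$ is the line bundle of this fractional divisor. Its sections are those of the round-down on $C_v\cong\PP^1$. Since $|m^j_{\vec e}|<r_j$, the round-down is minus the sum of the points $q_{\vec e}$ with $m^j_{\vec e}<0$.
\end{proof}

Let $\Mf'\subseteq\Mf$ be the open substack where no edge slope has two positive entries. If $k=1$ then $\Mf'=\Mf$.

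\begin{proposition}\label{estimate}
Over $\Mf'$, the boundary of $\Of$ has dimension less than $n-3$.
\end{proposition}
\begin{proof}
The stratum of $\Pf$ with graph $\Gamma$ has dimension $n-3-|E|-k$. The fibres of $\Of$ over it have dimension $\sum_jh^0(\Nc_j)$. So we must show that
\[\textstyle\sum_jh^0(\Nc_j)<k+|E|\qquad\text{if }E\neq\emptyset.\]
If all edge slopes vanish, the $\Nc_j$ are trivial and this is clear. Otherwise choose a root $o$ such that some edge leaving $o$ has a negative entry. By Lemma~\ref{component},
\[\textstyle\sum_jh^0(\Nc_j|_{\Cc_o})\leq k-1.\]

Orient the edges away from $o$, and build up $\Cc$ from $\Cc_o$ one component at a time. Attaching the head $w$ of an edge $\vec e$ raises $h^0(\Nc_j)$ by at most the dimension of the space of sections on $\Cc_w$ which vanish at the node. By Lemma~\ref{component}, this dimension is $0$ if $m^j_{\vec e}\geq0$, and at most $1$ if $m^j_{\vec e}<0$. The reverse of $\vec e$ has at most one positive entry, so the second case occurs for at most one $j$. Each edge therefore raises the sum by at most one.
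\end{proof}

\subsection{Negative inside positive}
Define the offsets on $\Of$ to be $p_i^*(\Nc_j,x_j)$ for $(i,j)\in\Pi$.

\begin{lemma}\label{zero}
The zero locus of the offsets is $\Orb_\Lambda(\Ac^k_\br)$, and its virtual class is $\iota^![\Of]^\vir$. Its map to $\Mf(\Ac^k)$ is given by
\begin{equation}\label{underorb}
L_j=\Nc_j^{r_j}\bigl(\textstyle\sum_ic_{ij}p_i\bigr),\qquad u_j=x_j^{r_j}\text{ away from the markings}.
\end{equation}
Hence $\Orb_\Lambda(X_\br)=\Of(X)$ and $\Ns\Orb_\Lambda(X_\br)=\Ns\Of(X)$, with their classes.
\end{lemma}
\begin{proof}
The bundle $\Lc_j(-\sum_i\frac{c_{ij}}{r_j}p_i)$ has age zero at the markings. It descends to a bundle $\Nc_j$ on the curve $\Cc$ with untwisted markings, and \eqref{balance} becomes \eqref{degrees}. The age of $\Nc_j$ at the tail of $\vec e$ is then $m^j_{\vec e}/r_j$ modulo $1$. So the isotropy at $e$ acts faithfully exactly when it has order $s_e$. The construction is reversible, and identifies the base of the orbifold obstruction theory with $\Pf$.

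Since $|c_{ij}|<r_j$, the pushforward of $\Lc_j$ to $\Cc$ is
\[\Nc_j\bigl(\textstyle\sum_i\lfloor c_{ij}/r_j\rfloor p_i\bigr)=\Nc_j\bigl(-\sum_{i:\,c_{ij}<0}p_i\bigr).\]
This pushforward is exact and commutes with base change. So a section $z_j$ is the same as a section $x_j$ vanishing at these markings, and \eqref{underorb} holds. We also obtain an exact triangle on $\Pf$:
\[R\pi_*\textstyle\bigoplus_j\Lc_j\longrightarrow R\pi_*\bigoplus_j\Nc_j\longrightarrow F=\bigoplus_{(i,j)\in\Pi}p_i^*\Nc_j.\]
If the middle term is locally $[K^0\to K^1]$, the first is $[K^0\to K^1\oplus F]$. Globally, the derived total space of the first term is the derived zero locus of the offsets in the derived total space of the second. The cotangent triangle of this zero locus is a compatible triple of obstruction theories, and (I1) gives the formula for the class.
\end{proof}

\begin{lemma}\label{admissible}
A stable map lifts to $\Orb_\Lambda(X_\br)$ if and only if it is admissible.
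\end{lemma}
\begin{proof}
A map which lifts is admissible by \eqref{underorb} and Lemma~\ref{component}.

Conversely, given an admissible map, choose a point of $\Pf$ with its curve and slopes. The two bundles in \eqref{underorb} have the same multidegree, so we may identify them. On a component where $u_j\neq0$, all $m^j_h$ are non-negative, and Lemma~\ref{component} provides $x_j$ with $x_j^{r_j}=u_j$. On the other components put $x_j=0$. The offsets then vanish. At a node with $m^j_{\vec e}\neq0$, the sections on both branches vanish. At any other node their values agree up to an $r_j$th root of unity. Since $\Gamma$ is a tree, we can rescale the sections by roots of unity so that they glue.
\end{proof}

\section{Proof: smooth pairs}\label{smooth}

In this section $k=1$.

\subsection{Chimera versus punctured}
Let $U_r$ be the toric variety of $\tau_\Gamma$ for the smaller lattice. Then $U=U_r/G$ for a finite group $G$, and $\alpha\colon\Lf_r\to\Lf$ is locally a base change of $[U_r/G]\to U$. So $\alpha$ is proper, quasi-finite, surjective, birational and of Deligne--Mumford type. In particular
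\begin{equation}\label{amba}
\alpha_*[\Lf_r]=[\Lf].
\end{equation}

\subsection{Chimera versus orbifold}
The twisted lengths $\ell_e/s_e$ define a map $\Lf_r\to\Mf_r$. On the resulting twisted curve $\phi/r$ is integral and non-negative. The bundle $\OO(\phi/r)$ and its canonical section define
\[\omega\colon\Lf_r\to\Of.\]
By construction $\omega$ pulls offsets back to offsets, and it is the identity on the interior. By \eqref{underlog} and \eqref{underorb}, the induced map of zero loci lies over $\Mf(\Ac)$.

\begin{proposition}\label{omega}
The map $\omega$ is finite, and $\omega_*[\Lf_r]=[\Of]^\vir$. It is the normalisation of $\Of$.
\end{proposition}
\begin{proof}
Take a small chart $S\to\Mf_r$. Then \eqref{chart} and \eqref{finite} hold for $\Lf_r$, with $U_r$ in place of $U$ and with the monomials $\ell_e/s_e$ and $\phi(v)/r$.

Pull back along the smooth cover $S\to\Pf|_S$ given by \eqref{N0}. The stack $\Of$ becomes the affine $S$-scheme $Z$ of sections of $\Nc^0$. The stack $\Lf_r$ becomes $Y$, because an isomorphism $\OO(\phi/r)\cong\Nc^0$ is a trivialisation of $\OO(\phi(o)/r)$.

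After shrinking $S$, choose a section of the curve through a non-special point of each component. The pullback of $\Nc^0$ along the $v$th section is $\OO((\phi(v)-\phi(o))/r)$, which the chart trivialises. Evaluation therefore gives a factorisation
\begin{equation}\label{factor}
Y\xrightarrow{\ \omega\ }Z\longrightarrow S\times\Aff^V
\end{equation}
of the finite map \eqref{finite}. The second arrow is separated, so $\omega$ is finite.

The classes $\omega_*[\Lf_r]$ and $[\Of]^\vir$ agree on the interior. They are equal by Proposition~\ref{estimate} and (I2).

The same proposition shows that $\Of$ has the expected dimension and dense interior. It is then a generically smooth local complete intersection, and so is reduced. As $\Lf_r$ is normal, the finite birational map $\omega$ is the normalisation.
\end{proof}

\subsection{General targets}
\begin{proof}[Proof of Theorem~\ref{A}]
Apply Lemma~\ref{transfer} to $\alpha$ with $a_1=r$, and to $\omega$ with $a_1=1$. This gives both identities. The map $\Lf_r(X)\to\Of(X)$ is a base change of $\omega$. Finally, $\Lf_r(X)$ is a closed substack with full support in $\Lf_r\times_\Lf\Lf(X)$. In characteristic zero, taking $G$-invariants is exact and commutes with base change. So this fibre product has the same coarse space as $\Lf(X)$, and the claim about $\alpha$ follows.
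\end{proof}

\begin{remark}\label{notiso}
Let $(X|D)$ be $\PP^2$ with a line, and let $r$ be odd.

The map $\omega$ need not be an isomorphism. Take degree $4$ and one marking. Join two conics, tangent to $D$ at the same point, by a contracted component carrying the marking. This map is admissible, so it has a twisted lift. Here $U_r$ is the normalisation of $\{y_1t_1^2=y_2t_2^2\}$, where the $y_a$ are the values of the section on the conics. It has two points over each point with $t_1=t_2=0$ and $y_1y_2\neq0$. The second arrow of \eqref{factor} is injective on points by Lemma~\ref{component}. So the fibre of $\omega$ over the lift has two points.

The map $\alpha$ can lose nilpotents. Take degree $2$ and contacts $(3,-1)$, and consider a tangent conic with both markings on a contracted component. The map $\mu$ is smooth, and the punctured space has local equation $t^2=0$ in the smoothing parameter $t$. The chimera has equation $\tilde t^{\,2}=0$ with $t=\tilde t^{\,r}$. So the nonzero function $t$ pulls back to zero.
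\end{remark}

\section{Proof: normal crossings pairs}

We prove Theorem~\ref{main} by comparing the ambient spaces in
\[\Lf\xrightarrow{\ \theta\ }\Ns\Lf\xleftarrow{\ \alpha\ }\Ns\Lf_\br\xrightarrow{\ \omega\ }\Ns\Of\xleftarrow{\ \eta\ }\Of.\]
Each of them has interior $\Mf^\circ\times\Ac^k$, on which its class is the fundamental class.

\subsection{Naive spaces}
The maps $\alpha$ and $\omega$ are the fibre products of the maps of Section~\ref{smooth} for the pairs $(X|D_j)$. Pushforward commutes with $\Delta^!$, so they preserve the ambient classes by \eqref{amba} and Proposition~\ref{omega}. Lemma~\ref{transfer} gives \eqref{ida} with $a_j=r_j$, and \eqref{idw} with $a_j=1$.

The isotropy orders for $(X|D_j)$ divide those for $(X|D)$. Partial coarsenings $\Cc\to\Cc^{(j)}$ therefore define a map
\[\Mf_\br\to\Ns\Mf_\br=\Mf_{r_1}\times_{\Mf_{0,n}}\cdots\times_{\Mf_{0,n}}\Mf_{r_k}.\]
Both sides are proper, flat, quasi-finite and of Deligne--Mumford type over $\Mf$, with dense interior $\Mf^\circ$. So this map is proper, quasi-finite, birational and surjective.

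Pulling back the $j$th line bundle from $\Cc^{(j)}$ to $\Cc$ gives a morphism $\Ns\Pf\times_{\Ns\Mf_\br}\Mf_\br\to\Pf$ of $\Gm^k$-gerbes, which is necessarily an isomorphism. This pullback does not change $R\pi_*$. We obtain cartesian squares
\[\begin{tikzcd}
\Of\ar[r]\ar[d,"\eta"']&\Pf\ar[r]\ar[d]&\Mf_\br\ar[d]\\
\Ns\Of\ar[r,"\nu"]&\Ns\Pf\ar[r]&\Ns\Mf_\br
\end{tikzcd}\]
in which the two left horizontal arrows have the same obstruction theory. Flatness gives $[\Ns\Pf]=\Delta^!\prod_j[\Pf_j]$, so $[\Ns\Of]^\vir=\nu^![\Ns\Pf]$ by (I1). Since $[\Pf]$ pushes forward to $[\Ns\Pf]$, we get
\[\eta_*[\Of]^\vir=\eta_*\nu^![\Pf]=\nu^![\Ns\Pf]=[\Ns\Of]^\vir.\]
The map $\eta$ respects the offsets and \eqref{underorb}, so Lemma~\ref{transfer} gives \eqref{ide}.

\subsection{Naive punctured versus punctured}
The map $\theta\colon\Lf\to\Ns\Lf$ sends a tropical map to its $k$ coordinates. It respects the offsets and \eqref{underlog}, and it is the identity on the interior. In the chart \eqref{chart} it is the quotient by $\Gm^k$ of
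\[Y\to Y_1\times_S\cdots\times_SY_k.\]
By \eqref{finite} both sides are finite over $S\times\Aff^{kV}$, so $\theta$ is finite.

Now suppose that $(X|D)$ is self-sensitive. The maps $\alpha$ and $\eta$ in \eqref{diagram} are surjective. By Lemma~\ref{admissible}, the stable map underlying any point of the five spaces is therefore admissible. So all five spaces lie over $\Mf'$, and we may restrict the ambient spaces to $\Mf'$.

The ambient maps $\alpha$ and $\eta$ are surjective with zero-dimensional fibres, and $\omega$ is finite. Writing $\partial$ for the boundary, Proposition~\ref{estimate} gives
\[\dim\partial\Ns\Lf=\dim\partial\Ns\Lf_\br\leq\dim\partial\Ns\Of=\dim\partial\Of<n-3.\]
Hence $\theta_*[\Lf]=[\Ns\Lf]^\vir$ by (I2). Lemma~\ref{transfer} gives \eqref{idt}, and Theorem~\ref{main} is proved.\qed

\section{Sensitive blowups}

\subsection{Pairs without triple intersections}
\begin{proof}[Proof of Theorem~\ref{C}(1)]
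Suppose that an admissible stable map $f\colon C\to X'$ has an edge $\vec e$ whose slope has positive entries at $D'_a$ and $D'_b$. The prestable map $\rho f$ has slopes $\mathsf p(m_h)$. It is admissible, since a component which does not map into $D_j$ maps into no component of $\rho^*D_j$.

Every component contracted by $\rho f$ has at least two special points. Otherwise its only flag is an edge $h$, its degree vector in $X'$ is $m_h$, and $\mathsf p(m_h)=0$. By admissibility, $m_h$ is supported on the divisors through $f(q_h)$. These span a cone of $\Sigma(X'|D')$, and $\mathsf p$ is injective on the linear span of each cone. So $m_h=0$. Some combination of the components of $D'$ is $\rho$-ample, so $f$ contracts the component. This contradicts stability.

The component $C_w$ at the head of $\vec e$ maps into $D'_a\cap D'_b$. Since $D$ has no triple intersections, $\rho$ is finite on this locus. So $C_w$ is a stable component of $\rho f$.

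Thus $\rho f$ has a stabilisation, which contracts only chains of components with two special points. Slopes are constant along such chains. The stabilisation is therefore admissible, and it contains $C_w$ with all its flags and their slopes. By sensitivity, $\mathsf p(m_{\vec e})$ spans a ray of $\Sigma(X'|D')$. But it lies in the interior of the cone spanned by the rays of $D'_a$ and $D'_b$. This is a contradiction.
\end{proof}

\subsection{Counterexample}
\begin{proof}[Proof of Theorem~\ref{C}(2)]
Let $X=\PP^1\times\PP^2$ and $D=H_0+H_\infty+B_1+B_2$. Here $H_t=\{t\}\times\PP^2$, and $B_1,B_2$ are the preimages of two lines meeting at $b\in\PP^2$. Let $\beta$ be the class of the fibres $F_y=\PP^1\times\{y\}$. Give $p_1$ contact $1$ with $H_0$, give $p_2$ contact $1$ with $H_\infty$, and let all other contacts be zero.

The $B_1$- and $B_2$-entries of every slope vanish, and $H_0\cap H_\infty=\emptyset$. So Section~\ref{sens} demands no new rays, with or without our two conventions. Every iterated blowup of strata is $\Lambda$-sensitive.

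Let $X'$ be the blowup at the point strata $(0,b)$ and $(\infty,b)$, with exceptional planes $G_0$ and $G_\infty$. Let $\beta'$ be the class of a general fibre. Keep the same contacts with the strict transforms, and take contact zero with $G_0$ and $G_\infty$. The virtual dimension is $2$. Both $H'_0$ and $H'_\infty$ are copies of $W=\operatorname{Bl}_b\PP^2$, with exceptional curve $\epsilon$. The markings give a map $\ev$ from each moduli space to $W\times W$. Write $\Delta_W$ for the diagonal.\smallskip

\noindent\emph{Step 1: The logarithmic class.} The bundle $T_{X'}(-\log D')$ is pulled back from $T_X(-\log D)$, which is trivial on each $F_y$. Hence $\mu$ is smooth, and so is $\Punct_{\Lambda'}(X'|D')\to\Lf$. The refined class is therefore the fundamental class, and the maps with smooth domain are dense. These are the fibres $F_y$ with $y\neq b$. So
\begin{equation}\label{logclass}
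\ev_*[\Punct_{\Lambda'}(X'|D')]^\rf=[\Delta_W].
\end{equation}

\noindent\emph{Step 2: The admissible maps.} The image in $X$ of a stable map of class $\beta'$ is a fibre $F_y$. If $y\neq b$, this is its only non-constant component. Suppose $y=b$, and let $F'$ be the strict transform of $F_b$. Since $G_t\cdot\beta'=0$ and $G_t\cdot F'=1$, the non-constant components form a chain
\[\lambda_0\cup F'\cup\lambda_\infty,\]
where $\lambda_t$ is a line in $G_t$ through the point $F'\cap G_t$.

In both cases the non-constant components meet each of $H'_0$ and $H'_\infty$ in a single point. If the map is admissible, these two points are special. By stability they are $p_1$ and $p_2$, and there are no contracted components. The line $\lambda_t$ is determined by its intersection with $H'_t\cap G_t=\epsilon$. So $\ev$ injects the set of admissible maps into $\Delta_W\cup(\epsilon\times\epsilon)$.

Conversely, the general chain is admissible. The edge from $\lambda_t$ to $F'$ has slope $(1,1,-1)$ in the coordinates $(B'_1,B'_2,G_t)$, and zero in the others. A general $\lambda_t$ meets $B'_1$ and $B'_2$ transversely at the node, and $H'_t$ transversely at the marking. The curve $F'$ lies in $B'_1\cap B'_2$, misses $H'_0$ and $H'_\infty$, and meets each $G_t$ transversely at a node.\smallskip

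\noindent\emph{Step 3: The orbifold class.} The space $\Orb_{\Lambda'}(X'_\br)$ is quasi-finite over $\Ms(X')$ by \cite{AV}. By Lemma~\ref{admissible} and Step~2 it has dimension $2$, and it has a component dominating $\epsilon\times\epsilon$. So (I4) gives
\begin{equation}\label{orbclass}
\ev_*[\Orb_{\Lambda'}(X'_\br)]^\vir=[\Delta_W]+a[\epsilon\times\epsilon]\qquad\text{with }a>0.
\end{equation}
Insert $\epsilon$ at both markings. Since $\epsilon^2=-1$, the class \eqref{logclass} gives the invariant $-1$, whereas \eqref{orbclass} gives $-1+a$. The identities \eqref{ida}--\eqref{ide} hold and the rooting factor is $1$. Therefore \eqref{idt} fails.
\end{proof}

The failure can also be read off from \eqref{chart}. At a general chain, with smoothing parameters $t_1$ and $t_2$, the divisors $B'_1$ and $B'_2$ impose $t_1=y_1t_2$ and $t_1=y_2t_2$ for invertible coordinates $y_1,y_2$. The naive space is thus $(y_1-y_2)t_2=0$, and the logarithmic space is the single branch $y_1=y_2$. The picture resembles the extra components of inverse limits of toric quotients \cite{KSZ}. In this example $(X|D)$ is self-sensitive and $(X'|D')$ is not.

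\begin{remark}\label{conventions}
Both conventions in Section~\ref{sens} are needed, already for surfaces. In each example below the virtual dimension is zero, the set of admissible maps is finite and nonempty, and there are no punctured maps. So \eqref{idt} fails by Lemma~\ref{admissible}, (I4) and \eqref{ida}--\eqref{ide}.

(a) Let $X=\PP^1\times\PP^1$, with $D_1,D_2$ smooth transverse curves of class $\beta=(1,1)$, and one marking of contact $(2,2)$. An admissible map consists of the two rulings through a point of $D_1\cap D_2$, joined by a contracted marked component. A logarithmic lift would make the ratio of local equations of $D_1$ and $D_2$ a unit, constant on that component. The rulings would then be tangent, so there is no lift. Counting only maps with lifts would make the identity blowup sensitive.

(b) Let $X$ be a surface with $D_1\cap D_2$ a point. Take $\beta=0$, $c_1=c_2=(-2,-3)$ and $c_3=(4,6)$. There are no edges, so ignoring legs would make every blowup sensitive. Insert the rays $u=(1,1)$ and $u'=(1,2)$ between $e_1$ and $e_2$, with exceptional curves $G$ and $G'$. Lift the data to
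\[\beta'=G+G',\qquad c'_1=e_1-3u,\qquad c'_2=e_2-2u',\qquad c'_3=2u+2u'.\]
The only admissible map has $p_1=G\cap D'_1$, $p_2=G'\cap D'_2$, and $p_3$ on a contracted component between $G$ and $G'$. Both edges have slope $u+u'$ towards that component. Segments in this direction starting at nonzero points of the rays $u$ and $u'$ never meet, so there is no punctured lift.
\end{remark}

\end{document}
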